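\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\bigskipamount}{\bigskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\gm}{{\mathfrak m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\pf}{\noindent{\bf Proof: }}
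\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\done}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\bf Contractible ultrametric Lie groups\\[3mm] are algebraic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A Lie group is contractible if it has an automorphism under whose
iterates every element tends to the identity. Contractible real and
$p$-adic Lie groups are known to be unipotent algebraic groups. In
positive characteristic there is no exponential map, and the known
substitute is nilpotency. We prove that a smooth or analytic
contractible Lie group over any complete ultrametric field is a split
unipotent algebraic group, and we find the sharp order of
differentiability for this statement. We also prove that an analytic
Lie group in characteristic $p$ is locally isomorphic to a unipotent
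algebraic group as soon as it has an automorphism with no root of
unity among the eigenvalues of its differential.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An automorphism $\alpha$ of a topological group $G$ is
{\bf contractive} if $\alpha^j(g)\to 1$ for all $g\in G$ as
$j\to\infty$. A Lie group with such an automorphism is called
{\bf contractible}. These groups are met in the Mautner phenomenon, in
probability theory on groups, and in the structure theory of locally
compact groups. Siebert \cite{Si} showed that the connected locally
compact ones are simply connected nilpotent real Lie groups. Wang
\cite{W} proved that a contractible $p$-adic Lie group is a unipotent
algebraic group over $\Q_p$. In both cases the group is recovered from
its Lie algebra by the Campbell--Hausdorff formula.

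Over a field of characteristic $p$, the Lie algebra does not determine
the group, and a smooth Lie group may have no compatible analytic
structure (\cite{G1}). Contractible Lie groups over such fields were
studied by Gl\"ockner \cite{G4}. He proved that they are nilpotent if
they are of class $C^2$, and that they have finite exponent if the
field is locally compact. He asked whether they are torsion groups
over other complete fields (\cite[Problem 6.6]{G4}). Gl\"ockner and
Willis later proved nilpotency for all locally pro-$p$ groups with a
contractive automorphism (\cite{GW2}), and constructed a continuum of
such groups as central extensions of $\F_p((t))$ by itself
(\cite{GW1}). To our knowledge, it has remained open whether Wang's
theorem itself holds in characteristic $p$, even for analytic groups
over $\F_p((t))$.

We show that it does. A smooth or analytic contractible Lie group over
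a complete ultrametric field $K$ is isomorphic to $K^n$ with a
weighted homogeneous polynomial group law, and the contractive
automorphism becomes polynomial too (Theorem \ref{main}). The same
holds for groups of class $C^k$, provided that
$k\geq\log\sigma/\log\rho$, where $\sigma$ and $\rho$ are the smallest
and the largest absolute value of an eigenvalue of the differential.
This bound cannot be improved for any $k$ (Example \ref{sharp}). We
also answer the question on torsion, for every $k\geq1$
(Proposition \ref{torsion}).

The proof replaces the logarithm by functions $f$ whose pullbacks
$f\circ\alpha^j$ span a finite-dimensional space. Ornea and Verbitsky
\cite{OV} used such functions to embed a Stein variety with a
contraction equivariantly into a vector space with a linear
contraction. We need an ultrametric version of this technique, for
maps of finite smoothness (Theorem \ref{germs}). It can be read as a
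normal form theorem of Poincar\'e--Dulac type; compare
\cite{St,GK} over $\R$ and \cite{HY} over non-archimedean fields.

For analytic groups, local algebraicity requires much less than a
contraction. Jacobson \cite{J} proved that a Lie algebra is nilpotent
if it has an automorphism with no root of unity among its eigenvalues.
We prove that, under the same assumption on the differential, an
analytic Lie group in characteristic $p$ is locally isomorphic to a
unipotent algebraic group (Theorem \ref{local}). This covers the
expansive automorphisms, for which Gl\"ockner and Raja \cite{GR}
obtained the nilpotency of the Lie algebra. Eigenvalues of absolute
value $1$ are also allowed, with no Diophantine condition.

Section \ref{prereq} contains the definitions and two lemmas of
ultrametric calculus. The results on contractible groups, in
Section \ref{final}, use Section \ref{contractions} and are
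independent of Section \ref{noroots}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prerequisites}\label{prereq}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Lie groups over ultrametric fields}

Throughout, $K$ is a field, complete for a non-trivial ultrametric
absolute value. The absolute value extends uniquely to an algebraic
closure $\bar K$, where all eigenvalues are taken. We write $|z|$ for
the maximum norm of $z\in\bar K^n$.

A {\bf grid} of type $a=(a_1,\dots,a_n)$ is a product
$X=X_1\times\dots\times X_n\subset K^n$, where $X_i$ consists of
$a_i+1$ distinct elements, called nodes. Its {\bf order} is
$\sum a_i$. The {\bf divided difference} $f[X]$ of a function $f$ is
its value if $X$ is a point. In general it satisfies
\begin{equation}\label{recursion}
f[X]=\frac{f[X\setminus s']-f[X\setminus s]}{s-s'},
\qquad s\neq s'\in X_i,
\end{equation}
where $X\setminus s$ is obtained by deleting $s$ from $X_i$.

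\begin{definition}
A function on an open subset of $K^n$ is {\bf of class $C^k$} if,
locally, its divided differences of every type of order $\leq k$
extend continuously to tuples of nodes with repetitions.\footnote{This
is the definition of Schikhof \cite{Sc} and De Smedt. By \cite{G3}, it
is equivalent to the definition of \cite{BGN}, which is used in
\cite{G4}.} It is {\bf smooth}, or $C^\infty$, if this holds for all
$k$. It is {\bf analytic}, or $C^\omega$, if it is locally the sum of
a convergent power series. We agree that $k<\infty<\omega$ for
integers $k$.
\end{definition}

For $1\leq k\leq\omega$, maps of class $C^k$ are locally Lipschitz,
are closed under composition, and satisfy the inverse function theorem
(\cite{BGN,G2,Se}). Lie groups of class $C^k$ are defined in the usual
way, and are always finite-dimensional. Their automorphisms are
understood to be $C^k$-diffeomorphisms. By the {\bf eigenvalues} of an
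automorphism we mean those of its differential at $1$.

\begin{theorem}[{\cite[1.5]{G4}}]\label{eigen}
All eigenvalues of a contractive automorphism of a $C^1$ Lie group
over $K$ have absolute value less than $1$.
\end{theorem}

\subsection{Taylor expansions}

For the following lemma in one variable, compare \cite[\S83]{Sc}.

\begin{lemma}\label{taylor}
Let $1\leq k<\infty$. A function $f$ on an open set
$\Omega\subset K^n$ is $C^k$ if and only if there are polynomials
$T_y$ of degree $\leq k$, for $y\in\Omega$, such that $T_y(y)=f(y)$
and, for every $x_0\in\Omega$,
\[
f(x)-T_y(x)=o(|x-y|^k)\quad\text{as } x,y\to x_0 .
\]
\end{lemma}

\pf Let $f$ be $C^k$. Newton's interpolation formula, applied in one
variable after another, writes $f(x)$ as a combination of the
monomials $(x-y)^a$ of degree $\leq k$. The coefficients are divided
differences of type $a$, whose nodes are coordinates of $y$ in degrees
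$<k$, and coordinates of $x$ or $y$ in degree $k$. Moving all nodes to
$y$ gives $T_y$, and the estimate follows by continuity.

Conversely, fix $x_0$ and $\epsilon>0$. Take a ball $B\ni x_0$ of
radius $\leq 1$ on which $|f(x)-T_y(x)|\leq\epsilon|x-y|^k$. All balls
here are closed, with radii in $|K^*|$. Let $B'\subset B$ be a ball of
radius $D$, and $y,y'\in B'$. Then $|T_y-T_{y'}|\leq\epsilon D^k$ on
$B'$. Rescale $B'$ to the unit ball, and use that all norms on the
polynomials of degree $\leq k$ are equivalent. This gives a constant
$C=C(K,n,k)\geq1$ such that
\begin{equation}\label{change}
|(T_y-T_{y'})[X]|\leq C\epsilon D^{k-j}
\end{equation}
for all grids $X\subset B'$ of order $j\leq k$.

We claim that $|(f-T_y)[X]|\leq C\epsilon D^{k-j}$ as well. This is
clear for $j=0$. For $j>0$, by \eqref{change} we may assume that
$y\in X$, and then that $D$ is the diameter of $X$. Now
\eqref{recursion}, with $|s-s'|=D$, reduces the claim to order $j-1$.

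In particular, $|f[X]-T_{x_0}[X]|\leq C\epsilon$ for $X\subset B$.
Hence $f[X]$ has a limit when a grid of given type shrinks to $x_0$.
Any other tuple of nodes has two distinct nodes in some variable, and
there the limit exists by \eqref{recursion} and induction on the
order. A function on a dense subset which has a limit at every point
extends continuously. \done

\begin{lemma}\label{hom}
Let $\phi$ be a homomorphism between $C^k$ Lie groups, where
$1\leq k<\infty$. Assume that $\phi(z)=T(z)+o(|z|^k)$ in charts
centered at the identities, for a polynomial map $T$ with $T(0)=0$.
Then $\phi$ is $C^k$.
\end{lemma}

\pf The homomorphism $\phi$ is continuous at $1$, hence everywhere. It
suffices to work near $1$, where $|y^{-1}x|\leq C|x-y|$. The map
$\Phi(b,y,x)=b\cdot T(y^{-1}x)$ is $C^k$, and
\[
\phi(x)=\phi(y)\phi(y^{-1}x)=\Phi(\phi(y),y,x)+o(|x-y|^k).
\]
Expand $\Phi$ at the point $(\phi(y),y,y)$ by Lemma \ref{taylor}, and
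apply the converse part of that lemma to $\phi$. \done

\subsection{Weights and finite vectors}

\begin{definition}
Give each variable a real weight. A formal power series is
{\bf homogeneous of weight $w$} if all its monomials have weight $w$.
A formal map is {\bf homogeneous} if each of its components has the
weight of the corresponding variable of the target.
\end{definition}

\begin{remark}\label{weights}
Compositions and formal inverses of homogeneous maps are homogeneous,
and so is the inversion of a homogeneous formal group law. If the
weights of the variables are all positive, or all negative, then every
homogeneous series is a polynomial.

In particular, a homogeneous formal group law $F$ with positive
weights defines an algebraic group structure on the affine space. Each
monomial of $F_i(a,b)-a_i-b_i$ contains both an $a_j$ and a $b_l$, so
it involves only variables of smaller weight than $a_i$. The group is
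therefore an iterated central extension of copies of $\Ga$, and is
{\bf split unipotent}.
\end{remark}

\begin{definition}
Let $T$ be an injective endomorphism of a $K$-vector space. A vector
$v$ is {\bf finite} if $q(T)v=0$ for some non-zero $q\in K[X]$. It is
{\bf pure of weight $w$} if $q$ can be chosen with all roots of
absolute value $e^{-w}$.
\end{definition}

\begin{remark}\label{pure}
The roots of an irreducible polynomial over $K$ have equal absolute
values. By primary decomposition, the space of finite vectors is the
direct sum, over $w\in\R$, of the spaces of pure vectors of weight
$w$. If $T$ is an endomorphism of an algebra, then products of pure
vectors are pure, and the weights add.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite functions of ultrametric contractions}
\label{contractions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $k$ is a positive integer or $\omega$. For an integer
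$k$, let $\cA_k$ be the algebra of germs at $0\in K^n$ of functions
$T+h$, where $T$ is a polynomial, $h(0)=0$ and $h(z)=o(|z|^k)$. Let
$\cA_\omega$ be the algebra of convergent power series. By
Lemma \ref{taylor}, pullback by a $C^k$-germ sending $0$ to $0$
preserves these classes. We put $\rho^\omega=0$ for $0<\rho<1$.

\begin{theorem}\label{germs}
Let $\alpha$ be a germ of $C^k$-diffeomorphism of $(K^n,0)$, with
eigenvalues $\lambda_1,\dots,\lambda_n$. Put $\rho=\max|\lambda_i|$
and $\sigma=\min|\lambda_i|$, and assume that $\rho<1$ and
$\rho^k\leq\sigma$. Consider the operator $\alpha^*$ on $\cA_k$.
\begin{enumerate}
\item[(i)] There are pure germs $u_1,\dots,u_n\in\cA_k$, of weights
$w_i=-\log|\lambda_i|$, which vanish at $0$ and have independent
differentials there. We call any such system {\bf pure coordinates}.
\item[(ii)] Pure coordinates are algebraically independent. Every pure
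germ of weight $w$, with $e^{-w}\geq\rho^k$, is a homogeneous
polynomial of weight $w$ in them.
\end{enumerate}
\end{theorem}

\pstep Put $L=K$ if $k$ is finite, and $L=\bar K$ if $k=\omega$. Let
$A$ be the differential of $\alpha$ at $0$. The coefficient of
$X^{n-i}$ in its characteristic polynomial has absolute value at most
$\rho^i$. By Cayley--Hamilton and the ultrametric inequality, the
entries of $A^j$ are $O(\rho^j)$. So
$\|z\|=\sup_{j\geq0}\rho^{-j}|A^jz|$ is an ultrametric norm on $L^n$,
equivalent to $|z|$, with $\|Az\|\leq\rho\|z\|$. Since
$\alpha(z)=Az+o(|z|)$, we have $\|\alpha(z)\|\leq\rho\|z\|$ near $0$.
Therefore
\begin{equation}\label{decay}
|\alpha^j(z)|\leq C\rho^j|z|
\end{equation}
for all $j\geq0$ and all sufficiently small $z\in L^n$.

\step2 If $k$ is finite, put $l=k$. If $k=\omega$, take an integer $l$
so large that $\rho^l\leq\sigma$ and, in part (ii),
$\rho^l\leq e^{-w}$. Let $I\subset\cA_k$ be the ideal of germs which
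vanish at $0$ and are $o(|z|^l)$. We claim that $q(\alpha^*)$ is
invertible on $I$ whenever all roots of $q\in K[X]$ have absolute
value $\geq\rho^l$.

Write $1/q=\sum b_jX^j$. Then $|b_j|\leq|b_0|\rho^{-lj}$. For
$f\in I$, let $\eta(r)$ be the supremum of $|f(z)|/|z|^l$ over
$z\in L^n$ with $0<|z|\leq r$. It tends to $0$ with $r$, and
\eqref{decay} gives
\[
|b_j\,f(\alpha^j(z))|\leq|b_0|\,C^l\,\eta(C\rho^j|z|)\,|z|^l .
\]
The terms of the series $Sf=\sum_j b_j\,f\circ\alpha^j$ thus tend to
$0$ uniformly on a small polydisc. So the series converges, and its
sum is $o(|z|^l)$. If $k=\omega$, the sum is analytic, because the
Gauss norm of a series on a closed polydisc is its supremum over the
$\bar K$-points. The operator $S$ is inverse to $q(\alpha^*)$ on $I$.

\step3 The quotient $J=\cA_k/I=K[z]/(z)^{l+1}$ is finite-dimensional.
For $e^{-w}\geq\rho^l$, the projection $\cA_k\to J$ is bijective on
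pure vectors of weight $w$. Indeed, it is injective on them by Step 2.
If the class of $f$ is killed by $q(\alpha^*)$, with all roots of $q$
of absolute value $e^{-w}$, then $f-S(q(\alpha^*)f)$ is a pure lift of
this class.

Let $\gm$ be the maximal ideal of $J$. The space $\gm/\gm^2$ has a
basis of pure vectors of weights $w_1,\dots,w_n$. They lift to pure
vectors in $\gm$ by Remark \ref{pure}, and then to $\cA_k$. This
proves (i).

\step4 Let $u=(u_1,\dots,u_n)$ be pure coordinates, with differential
$B$ at $0$. If $Q_d$ is the part of lowest ordinary degree $d$ of a
polynomial $Q\neq0$, then $Q(u(z))=Q_d(Bz)+o(|z|^d)$, which is not the
zero germ. This gives the algebraic independence.

Let $f$ be pure of weight $w$, as in (ii). The $u_i$ generate the
algebra $J$, so $f\equiv\sum_vQ_v(u)$ modulo $I$, where $Q_v$ is a
homogeneous polynomial of weight $v$. The germ $Q_v(u)$ is pure of
weight $v$. Applying Remark \ref{pure} to $J$, we get
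$f\equiv Q_w(u)$ modulo $I$. By Step 3, $f=Q_w(u)$. \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automorphisms without roots of unity}\label{noroots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When weights of both signs occur, a homogeneous series need not be a
polynomial. We show that the group axioms nevertheless force a
homogeneous group law to be polynomial in suitable formal coordinates,
and then that these coordinates converge. All fields in this section
have characteristic $p>0$.

\subsection{Graded formal groups}

\begin{definition}
A {\bf graded formal group} over a field $E$ is a homogeneous formal
group law in variables $z_1,\dots,z_n$ whose weights are non-zero
integers. A {\bf point} of it is an $n$-tuple of power series without
constant term in some auxiliary variables. The points in a given set
of variables form a group. A point is {\bf generic} if its coordinates
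are distinct new variables.
\end{definition}

We shall use twice the elementary fact, basic in Lazard's work
\cite{La}, that for $d\geq0$ the polynomial $(x+y)^d-x^d-y^d$ vanishes
in characteristic $p$ only when $d$ is one of $1,p,p^2,\dots$

\begin{lemma}\label{biadditive}
Let $x,y$ have non-zero integer weights $a,b$, and let
$\phi\in E[[x,y]]$ be homogeneous of integer weight $w\neq0$. If
\[
\phi(x+x',y)-\phi(x,y)-\phi(x',y)\quad\text{and}\quad
\phi(x,y+y')-\phi(x,y)-\phi(x,y')
\]
are polynomials, then $\phi$ is a polynomial.
\end{lemma}

\pf Different monomials of $\phi$ contribute to these expressions in
different bidegrees. So all but finitely many monomials of $\phi$ have
the form $x^{p^i}y^{p^j}$, with $p^ia+p^jb=w$. Here $p^{\min(i,j)}$
divides $w$, and each of $i,j$ determines the other. This leaves
finitely many pairs $(i,j)$. \done

The coordinates in the next theorem are analogous to Mal'cev's
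coordinates of the second kind. The action on jets in Step 1 is a
classical device, used for algebraic groups in \cite{Ro} and for
analytic pro-$p$ groups in \cite{CdS}.

\begin{theorem}\label{formal}
Let $\alpha$ be a homogeneous automorphism of a graded formal group
$G$ over $E$. After replacing $E$ by a finite extension and $\alpha$
by a positive power, there are homogeneous formal coordinates
$t_1,\dots,t_n$ on $G$ with the following properties.
\begin{enumerate}
\item[(a)] $t_i(gh)=t_i(g)+t_i(h)+c_i$, where $c_i$ is a polynomial in
the $t_j(g)$ and $t_j(h)$ with $j>i$.
\item[(b)] $t_i\circ\alpha=\lambda_it_i+a_i$, where $\lambda_i\in E^*$
and $a_i$ is a polynomial in the $t_j$ with $j>i$.
\item[(c)] Let $e_i(s)$ be the point with $t_i=s$ and all other
coordinates zero. Then $e_1(s_1)\cdots e_n(s_n)$ has coordinates
$(s_1,\dots,s_n)$.
\end{enumerate}
\end{theorem}

\pstep We argue by induction on $n$, and assume $n\geq1$. Let $G^+$
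and $G^-$ be the coordinate subspaces of positive and of negative
weights. By homogeneity, they are $\alpha$-invariant subgroups. By
Remark \ref{weights}, they are also unipotent algebraic groups. The
product map $G^-\times G^+\to G$ has invertible linear part, so each
point is uniquely a product $g=g^-g^+$ with $g^\pm\in G^\pm$.

Write $g^{-1}zg-z=\sum_m b_m(g)z^m$. The ring $E[[g]]$ is Noetherian,
so the ideal generated by the components of all $b_m$ is generated by
those with $\deg z^m<r$, for some $r$. Let $\gm$ be the maximal ideal
of $E[[z]]$, and define a representation $\pi$ on $V=\gm/\gm^r$ by
\[
(\pi(g)f)(z)=f(g^{-1}zg).
\]
By the choice of $r$, a point $g$ satisfies $\pi(g)=1$ if and only if
it commutes with a generic point. We then call $g$ central.

The matrix entry of $\pi(g)$ which takes a monomial of weight $a$ to
one of weight $b$ is homogeneous in $g$, of weight $a-b$. Hence
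$\pi(g)-1$ strictly lowers the weights for $g\in G^+$, and strictly
raises them for $g\in G^-$. On each of these subgroups, $\pi$ is
polynomial.

\step2 We show that $\pi$ is unitriangular in some basis. Take a
maximal chain of graded invariant subspaces of $V$. Let $W$ be one of
its successive quotients, and $v\in W$ a non-zero vector of the lowest
weight. For a generic point $g$ we have
\[
\pi(g)v-v=\pi(g^-)v-v .
\]
The coefficients of this series in $g$ are therefore homogeneous
vectors of larger weight than $v$. Their span $W'$ is a proper graded
subspace of $W$. It is invariant, because
\[
\pi(h)(\pi(g)v-v)=(\pi(hg)v-v)-(\pi(h)v-v).
\]
So $W'=0$. Then $v$ is fixed, and $W=Ev$ is the trivial
representation.

Since the kernel of $\pi$ is central, all sufficiently long iterated
commutators of points are trivial.

\step3 We construct a central subgroup isomorphic to $\Ga$. Take
generic points $g_1,g_2,\dots$ in disjoint sets of variables. Let $c$
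be the last non-trivial term of the sequence
$g_1,\ [g_1,g_2],\ [[g_1,g_2],g_3],\dots$ It is central, so
$\pi(c^-)=\pi(c^+)^{-1}$. By the end of Step 1, both sides equal $1$.
One of $c^\pm$ is non-trivial. Changing the signs of all weights if
necessary, we assume $c^+\neq1$.

Let $Z$ be the kernel of $\pi$ in the algebraic group $G^+$, over
$\bar E$. It has positive dimension. Otherwise the coordinates would
be nilpotent in the local ring of $Z$ at $1$, which would force
$c^+=1$. Moreover, $Z$ is invariant under $\alpha$ and under the
action of $\Gm$ given by the weights, because these automorphisms
replace $\pi$ by a conjugate representation. Let $Z_0$ be the identity
component of $Z$, with its reduced structure.

The homogeneous polynomial automorphisms of the affine space $G^+$
form a linear algebraic group. In it, $\alpha$ and $\Gm$ generate a
commutative subgroup. Let $S$ be the identity component of its Zariski
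closure. Passing to a power, we assume $\alpha\in S$. The group
$Z_0\rtimes S$ is connected and solvable. By \cite[Theorem 10.6]{Bo},
its unipotent radical has a chain of closed connected subgroups, normal
in the whole group, with one-dimensional successive quotients.
Intersecting this chain with $Z_0$, we find a one-dimensional smooth
connected $S$-invariant subgroup of $Z_0$. It is isomorphic to $\Ga$
by \cite[Theorem 10.9]{Bo}.

We obtain a homomorphism $e_1\colon\Ga\to G^+$, defined over a finite
extension of $E$, which is a closed immersion. In particular
$e_1'(0)\neq0$. The automorphisms of $\Ga$ are linear. So
$\alpha(e_1(s))=e_1(\lambda_1s)$, and $e_1$ is homogeneous when $s$ is
given the weight of the vector $e_1'(0)$. The point $e_1(s)$ is
central.

\step4 Let $\Sigma$ be a coordinate hyperplane transverse to
$e_1'(0)$. The map $(s,x)\mapsto e_1(s)x$, with $x\in\Sigma$, is a
homogeneous formal isomorphism onto $G$. Since $e_1$ is central, the
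projection to $\Sigma$ makes $\Sigma$ a graded formal group $\bar G$,
the quotient of $G$ by $e_1$. The automorphism $\alpha$ descends to
$\bar G$.

Apply the induction hypothesis to $\bar G$. Number its coordinates
from $2$ to $n$, and regard its axes $e_2,\dots,e_n$ as curves in
$\Sigma\subset G$. The map
$(s_1,\dots,s_n)\mapsto e_1(s_1)\cdots e_n(s_n)$ is a homogeneous
formal isomorphism onto $G$. Let $(t_1,\dots,t_n)$ be its inverse.
Then (c) holds, and $t_2,\dots,t_n$ are the coordinates of $\bar G$.
So (a) and (b) hold for $i\geq2$. By Step 3 they also hold for $i=1$,
except that $c_1$ and $a_1$ are so far only formal series.

\step5 Fix at least $\max(3,2n)$ auxiliary variables. Below, $f$ and
$f'$ denote polynomials in them without constant term. Let $H$ be the
group generated by all points $e_j(f)$. Let $\Pi_i$ be the set of
points whose coordinates are polynomials, with $t_{i+1}=\dots=t_n=0$.
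By (c), $\Pi_i$ consists of the products $e_1(f_1)\cdots e_i(f_i)$. We
prove, by induction on $i$, that $\Pi_i$ is a normal subgroup of $H$.
This is clear for $i=1$. Let $i\geq2$.

First, the coordinates of $e_j(x)e_j(x')e_j(x+x')^{-1}$ are
homogeneous series in two variables of the same non-zero weight, hence
polynomials. By (a), those numbered $j,\dots,n$ vanish. Thus
\begin{equation}\label{defect}
e_j(f)\,e_j(f')\in\Pi_{j-1}\,e_j(f+f').
\end{equation}

Next, consider the commutator $[e_i(x),e_j(y)]$. Its coordinates
$t_i,\dots,t_n$ vanish by (a). Its coordinates $t_2,\dots,t_{i-1}$ are
polynomials, as they are computed in $\bar G$. Its first coordinate is
a homogeneous series $\phi_j(x,y)$, whose weight is that of $t_1$ and
so is non-zero. In the group $H/\Pi_{i-1}$ we therefore have
\begin{equation}\label{comm}
[e_i(f),e_j(f')]=e_1(\phi_j(f,f')).
\end{equation}
The right side is central. Note that $e_1(\psi)\in\Pi_{i-1}$ exactly
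when the series $\psi$ is a polynomial.

We show that $\phi_j$ is a polynomial, by induction on $j$. By
\eqref{comm}, $e_i(f)$ lies in the second center of $H/\Pi_{i-1}$,
where the commutator is multiplicative in each argument. By
\eqref{defect}, the map $f\mapsto e_i(f)$ is a homomorphism to
$H/\Pi_{i-1}$. Hence
\[
\phi_j(x+x',y)-\phi_j(x,y)-\phi_j(x',y)
\]
is a polynomial. Since $\phi_1,\dots,\phi_{j-1}$ are polynomials,
$e_i(x)$ commutes with $\Pi_{j-1}$ in $H/\Pi_{i-1}$. Using
\eqref{defect} again, we see that
\[
\phi_j(x,y+y')-\phi_j(x,y)-\phi_j(x,y')
\]
is a polynomial. By Lemma \ref{biadditive}, so is $\phi_j$.

It follows that the $e_i(f)$ form a central subgroup of
$H/\Pi_{i-1}$. Its preimage in $H$ is $\Pi_i$, which completes the
induction on $i$.

In particular $\Pi_n$ is a group. Multiplying two generic points, we
find that $c_1$ is a polynomial. Finally, each $\alpha(e_i(s))$ is
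homogeneous in one variable, hence polynomial. By (c), $\alpha$ takes
a generic point to a product of elements of $\Pi_n$, so $a_1$ is a
polynomial. \done

\subsection{Convergence}

In characteristic $p$, the formal linearization of a germ can diverge
even for a quadratic polynomial in one variable (\cite{Li}). In our
situation the group law controls the Taylor coefficients in all
degrees except the powers of $p$, and these degrees are too sparse to
cause divergence.

\begin{lemma}\label{converge}
Let $F$ be a convergent formal group law over $K$, and $\alpha$ a
convergent automorphism of $F$. Let $\lambda\in K^*$ be not a root of
unity, and $f\in K[[z]]$ a series without constant term. If
\[
f(F(z,z'))-f(z)-f(z')\quad\text{and}\quad f\circ\alpha-\lambda f
\]
converge near $0$, then so does $f$.
\end{lemma}

\pstep For any $\mu\in\bar K$, the numbers $|\mu^{p^r}-\lambda|$ are
bounded away from $0$ for large $r$. Otherwise a subsequence of
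$\mu^{p^r}$ tends to $\lambda$. Then $|\mu|=1$, and two terms of the
subsequence are at distance $<1$, so $|\mu^N-1|<1$ for some $N\geq1$.
But then $\mu^{Np^r}-1=(\mu^N-1)^{p^r}\to0$, which gives
$\lambda^N=1$.

\step2 Rescale the coordinates so that all coefficients of $F$ and of
the two given series have absolute value $\leq1$. Let $C\geq1$ bound
$|\lambda|$ and all coefficients of $\alpha$, which is possible after
a further rescaling. Let $f_d$ be the part of $f$ of ordinary degree
$d$. Let $M_d$ be the maximum of $1$ and the absolute values of the
coefficients of $f_1,\dots,f_d$.

The terms of degree $d$ in the first series show that the coefficients
of
\[
f_d(z+z')-f_d(z)-f_d(z')
\]
are bounded by $M_{d-1}$. A monomial $z^m$ which is not of the form
$z_i^{p^r}$ contributes to this expression some monomial
$z^lz'^{\,m-l}$ with a factor in $\F_p^*$, and no other monomial
contributes to that one. So the coefficient of $z^m$ in $f_d$ is
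bounded by $M_{d-1}$. In particular, $M_d=M_{d-1}$ unless $d$ is a
power of $p$.

\step3 Let $d=p^r$. It remains to bound the part
$\ell=\sum\ell_iz_i^d$ of $f_d$. Let $A=(A_{ij})$ be the linear part
of $\alpha$, with eigenvalues $\mu_i$. By Step 2 and the terms of
degree $d$ in the second series, the coefficients of
$\ell\circ A-\lambda\ell$ are bounded by $C^dM_{d-1}$. The operator
$\ell\mapsto\ell\circ A$ preserves the span of the $z_i^d$. Its matrix
there is $(A_{ij}^d)$, with eigenvalues $\mu_i^d$. By Step 1 and
Cramer's rule, there is $C_1\geq1$ such that
$M_{p^r}\leq C_1^{p^r}M_{p^r-1}$ for all large $r$.

The powers of $p$ not exceeding $d$ have sum at most $2d$. Hence
$M_d=O(C_1^{2d})$, and $f$ converges. \done

\subsection{Local algebraicity}

\begin{theorem}\label{local}
Let $G$ be an analytic Lie group over a complete ultrametric field $K$
of characteristic $p$. Let $\alpha$ be an automorphism of $G$ none of
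whose eigenvalues is a root of unity. Then there are a smooth
connected unipotent algebraic group $U$ over $K$, an algebraic
automorphism $\beta$ of $U$, and an analytic isomorphism $u$ from an
open subgroup of $G$ onto an open subgroup of $U(K)$, such that
$u\circ\alpha=\beta\circ u$ near $1$.
\end{theorem}

\pstep Take a chart $z$ centered at $1$, and a finite extension $K'$
of $K$ containing the eigenvalues $\lambda_1,\dots,\lambda_n$. Let
$\gm$ be the maximal ideal of $K'[[z]]$. Decompose each
$K'[[z]]/\gm^r$ into generalized eigenspaces of $\alpha^*$. The
transition maps are surjective on each of these spaces. So there are
formal coordinates $x_1,\dots,x_n$ such that $x_i$ is a generalized
eigenvector for $\lambda_i$ modulo every $\gm^r$. The generalized
eigenspace for $\gamma$ is then spanned by the monomials $x^m$ with
$\lambda^m=\gamma$. The same holds on $G\times G$, for the map
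$\alpha\times\alpha$.

The $\lambda_i$ are elements of infinite order in the finitely
generated abelian group which they generate. Choose a homomorphism $w$
from this group to $\Z$ which vanishes on no $\lambda_i$, and give
$x_i$ the weight $w(\lambda_i)$. Pullback by the multiplication map,
or by $\alpha$, preserves generalized eigenvalues. Hence $G$ becomes a
graded formal group over $K'$, and $\alpha$ is homogeneous. Also, every
finite-dimensional $\alpha^*$-invariant subspace of $K'[[z]]$ is
spanned by generalized eigenvectors, and so by homogeneous series.

\step2 Enlarge $K'$, and take the coordinates $t_1,\dots,t_n$ given by
Theorem \ref{formal}, where (b) holds for some power $\alpha^N$. The
diagonal coefficients in (b) are eigenvalues of $\alpha^N$, so they
are not roots of unity. If $t_{i+1},\dots,t_n$ are convergent series
in $z$, then so are $c_i$ and $a_i$. Then $t_i$ converges by
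Lemma \ref{converge}, applied over $K'$. By descending induction, all
$t_i$ converge.

\step3 To descend to $K$, we describe the algebra $K'[t]$
intrinsically. Let $L$ be $K$ or $K'$. Call a finite-dimensional
subspace $W\subset L[[z]]$ {\bf admissible} if $\alpha^*W\subset W$
and $f(zg)\in W\otimes L[[g]]$ for all $f\in W$. The union $R_L$ of
the admissible subspaces is an algebra, on which $\alpha^*$ is
bijective. Taking components with respect to a basis of $K'$ over $K$,
we see that $R_{K'}=R_K\otimes_KK'$. We claim that $R_{K'}=K'[t]$.

Let $W\subset K'[[z]]$ be admissible. By Step 1 it has a homogeneous
basis. In this basis, the representation $\tau$ on $W$ by right
translations has homogeneous entries. The entries of $\tau(e_i(s))$
are thus polynomials in $s$. By Theorem \ref{formal}(c), the entries
of $\tau(g)$ are polynomials in $t(g)$. Since $f(g)=(\tau(g)f)(1)$ for
$f\in W$, we get $W\subset K'[t]$.

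Conversely, assign positive degrees to $t_n,t_{n-1},\dots,t_1$ in
turn, taking the degree of $t_i$ larger than those of $c_i$ and $a_i$.
The space $W_D$ of polynomials of degree $\leq D$ is
finite-dimensional, and invariant under right translations and under
$(\alpha^N)^*$. So $\sum_{j=0}^{N-1}(\alpha^j)^*W_D$ is admissible,
and the claim follows.

\step4 By Theorem \ref{formal}(a), the multiplication and inversion of
$G$ make $K'[t]$ the Hopf algebra of a split unipotent group. These
operations are defined over $K$. So $R_K$ is a Hopf algebra, and
$U=\operatorname{Spec}R_K$ is a $K$-form of that group. Hence $U$ is a
smooth connected unipotent group. Let $\beta$ be its automorphism
given by $\alpha^*$.

By Step 2, the elements of $R_K$ converge. A finite set of generators
of $R_K$ defines an analytic map $u$ from a neighbourhood of $1$ to
$U(K)$. It is a local homomorphism with $u\circ\alpha=\beta\circ u$.
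Its differential at $1$ is invertible, since this is so over $K'$. The
group $G$ has arbitrarily small open subgroups
(\cite[Part II, Chapter IV]{Se}), and we restrict $u$ to one of them.
\done

Recall that $\alpha$ is {\bf expansive} if
$\bigcap_{j\in\Z}\alpha^j(V)=\{1\}$ for some neighbourhood $V$ of $1$.
An automorphism of an analytic Lie group over a local field is
expansive exactly when it has no eigenvalue of absolute value $1$
(\cite{GR}). Theorem \ref{local} therefore gives the following.

\begin{corollary}
An analytic Lie group over a local field of characteristic $p$ which
has an expansive automorphism is locally isomorphic to the group of
rational points of a unipotent algebraic group. \done
\end{corollary}

\begin{remark}
Theorem \ref{local} can only be local, because $G$ may be multiplied
by any discrete group. It is not enough to exclude the eigenvalue $1$:
the inversion of $K^*$ has eigenvalue $-1$, which differs from $1$ for
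odd $p$, and $K^*$ has no open subgroup of finite exponent. In
characteristic $0$, the conclusion of the theorem follows from
\cite{J} and the Campbell--Hausdorff formula.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Contractible Lie groups are algebraic}\label{final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The field $K$ is again of arbitrary characteristic. For a contractive
automorphism $\alpha$ of a non-trivial Lie group, let $\rho(\alpha)$
and $\sigma(\alpha)$ be the largest and the smallest absolute value of
an eigenvalue. By Theorem \ref{eigen}, $\rho(\alpha)<1$. We put
$\rho(\alpha)^k=0$ for $k=\infty$ and $k=\omega$, so that the
inequalities below hold automatically for smooth and analytic groups.

\begin{theorem}\label{main}
Let $G$ be a Lie group of class $C^k$ and dimension $n$ over a
complete ultrametric field $K$, where $1\leq k\leq\omega$. Let
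$\alpha$ be a contractive automorphism of $G$, with eigenvalues
$\lambda_1,\dots,\lambda_n$, such that
$\rho(\alpha)^k\leq\sigma(\alpha)$.
\begin{enumerate}
\item[(i)] There is a $C^k$-diffeomorphism $u\colon G\to K^n$ which
turns the multiplication, the inversion and $\alpha^{\pm1}$ into
polynomial maps, homogeneous for the weights $-\log|\lambda_i|$. In
particular, $G$ is $C^k$-isomorphic to $U(K)$ for a split unipotent
algebraic group $U$ over $K$.
\item[(ii)] Let $(G',\alpha')$ be another such pair, with
$\rho(\alpha)^k\leq\sigma(\alpha')$. Then every $C^k$-homomorphism
$\phi\colon G\to G'$ with $\phi\circ\alpha=\alpha'\circ\phi$ is a
homogeneous polynomial map in the coordinates constructed for (i).
\end{enumerate}
\end{theorem}

\pstep Assume first that $k\neq\infty$. Work in a chart centered at
$1$, and take pure coordinates $u=(u_1,\dots,u_n)$ for $\alpha$, as in
Theorem \ref{germs}. Then $(u(g),u(h))$ are pure coordinates for
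$\alpha\times\alpha$ on $G\times G$. Since $\alpha$ is a homomorphism,
the germ $u_i(gh)$ is pure, of the same weight as $u_i$. So is
$u_i\circ\alpha$. By Theorem \ref{germs}(ii), there are homogeneous
polynomial maps $F$ and $P$ such that
\begin{equation}\label{model}
u(gh)=F(u(g),u(h)),\qquad u(\alpha(g))=P(u(g))
\end{equation}
for $g,h$ near $1$.

Pure coordinates on $G$, $G^2$ and $G^3$ are algebraically
independent. So $F$ is associative with neutral element $0$, and $P$ is
an endomorphism of $F$. The linear part of $P$ is invertible. By
Remark \ref{weights}, $F$ makes the affine space a split unipotent
group $U$, and $P$ is an algebraic automorphism of $U$.

The automorphism $P$ is contractive on $U(K)$. Indeed, $u_i$ is killed
by $q_i(\alpha^*)$ for a polynomial $q_i$ whose roots have absolute
value $<1$. By algebraic independence, $q_i(P^*)$ kills the $i$-th
coordinate function of $U$. For $a\in U(K)$, the $i$-th coordinate of
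$P^j(a)$ thus satisfies the linear recurrence with characteristic
polynomial $q_i$, and tends to $0$.

\step2 Extend $u$ to the whole of $G$ by the formula
\[
u(g)=P^{-j}\bigl(u(\alpha^j(g))\bigr),\qquad j\gg0 .
\]
By \eqref{model}, this does not depend on large $j$, and defines a
homomorphism $u\colon G\to U(K)$ with $u\circ\alpha=P\circ u$. By
\eqref{decay}, it agrees with the original germ near $1$. If
$k=\omega$, then $u$ is analytic. If $k$ is finite, then $u$ is $C^k$
by Lemma \ref{hom}. Its differential at $1$ is invertible, so $u$ is a
local diffeomorphism.

The kernel of $u$ is discrete and $\alpha$-invariant, hence trivial,
because $\alpha$ is contractive. The image is a neighbourhood of $0$
which is invariant under $P^{-1}$. It is all of $U(K)$, because $P$ is
contractive. This proves (i) for $k\neq\infty$.

\step3 Let $k=\infty$. Construct $u$ using an integer $l$ with
$\rho(\alpha)^l\leq\sigma(\alpha)$. For any $l'>l$, the same
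construction gives pure coordinates $\tilde u$ of class $C^{l'}$. By
Theorem \ref{germs}(ii), applied in $\cA_l$, the germ $u$ is a
polynomial in $\tilde u$. So the homomorphism $u$ is $C^{l'}$ for all
$l'$, which proves (i).

For (ii), let $u'$ be the coordinates on $G'$. The germs
$u_i'\circ\phi$ are pure, of the same weights as the $u_i'$. Apply
Theorem \ref{germs}(ii), with a large integer in place of $k$ if
$k=\infty$. We obtain $u'\circ\phi=Q\circ u$ near $1$, with $Q$ a
homogeneous polynomial map. By algebraic independence,
$Q\circ P=P'\circ Q$, where $P'$ represents $\alpha'$. Since $\alpha$
is contractive, the equality $u'\circ\phi=Q\circ u$ spreads to all of
$G$. \done

\begin{corollary}
The contractible smooth Lie groups over $K$ are, up to isomorphism,
exactly the spaces $K^n$ with a polynomial group law which is
homogeneous for some positive integer weights. The same is true for
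analytic groups. In particular, each of these groups has a compatible
analytic structure, and is isomorphic to a closed group of
unitriangular matrices over $K$.
\end{corollary}

\pf The weight vectors for which a given polynomial law is homogeneous
form a rational subspace of $\R^n$. If it contains a positive vector,
it contains a positive integer one. Conversely, given positive integer
weights $w_i$, the map $(a_i)\mapsto(t^{w_i}a_i)$ with $0<|t|<1$ is a
contractive automorphism. Finally, a unipotent algebraic group over
$K$ is a closed subgroup of a unitriangular group over $K$. \done

\begin{corollary}
Let $\alpha$ be any automorphism of an analytic Lie group $G$ over a
local field $K$. Then the subgroup $\{g\in G:\alpha^j(g)\to1\}$ is the
image of an injective analytic homomorphism $U(K)\to G$, with $U$
split unipotent.
\end{corollary}

\pf This subgroup is an immersed analytic Lie subgroup, on which
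$\alpha$ is a contractive automorphism (see \cite[Remark 1.6(a)]{G5}).
Apply Theorem \ref{main}. \done

The next example shows that the bound on $k$ in Theorem \ref{main} is
sharp. It is in the spirit of the constructions in \cite{G1,GW1}.

\begin{example}\label{sharp}
Let $K=\F_p((t))$, and let $k,l,m$ be positive integers with $m>kl$.
For $x=\sum x_it^i$ and $y=\sum y_it^i$, put
$b(x,y)=\sum_ix_{li}\,y_{li}\,t^{mi}$. This map is biadditive, so
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+b(x,y'))
\]
is a group law on $G=K^3$. We have
\[
|b(x,y)-b(x',y')|\leq\max(|x-x'|,|y-y'|)^{m/l}.
\]
By Lemma \ref{taylor}, with constant Taylor polynomials, $G$ is a
$C^k$ Lie group. The map $\alpha(x,y,z)=(t^lx,t^ly,t^mz)$ is a
contractive automorphism, and
$\log\sigma(\alpha)/\log\rho(\alpha)=m/l$ can be any rational number
greater than $k$.

The elements $g_i=(t^{li},0,0)$ and $(0,t^{lj},0)$ commute exactly
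when $i\neq j$. So the centralizers of the sets $\{g_1,\dots,g_r\}$
form an infinite strictly decreasing chain. This cannot happen in a
matrix group, where centralizers are cut out by linear equations. Thus
$G$ is not linear over any field, and is not isomorphic to any $U(K)$,
even as an abstract group.
\end{example}

In characteristic $p$, Theorem \ref{main} implies that $G$ has finite
exponent. This consequence survives below the bound on $k$, by a
direct argument. It answers \cite[Problem 6.6]{G4} in every class of
differentiability.

\begin{proposition}\label{torsion}
Let $G$ be a $C^1$ Lie group over a complete ultrametric field of
characteristic $p$, with a contractive automorphism $\alpha$. Let $s$
be the number of distinct absolute values of its eigenvalues. Then
$g^{p^s}=1$ for all $g\in G$.
\end{proposition}

\pf Work in a chart centered at $1$, and let $A$ be the differential
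of $\alpha$. Write $z=\sum_rz_r$ according to the absolute values $r$
of the eigenvalues. There is an ultrametric norm with
$\|z\|=\max\|z_r\|$ and $\|Az_r\|=r\|z_r\|$ (\cite[3.2]{G4}). For small
$z\neq0$ we have $\|\alpha(z)-Az\|<\|Az\|$.

Let $r(z)$ be the largest $r$ with $\|z_r\|=\|z\|$, and choose $r'$
with $r'\|z_{r'}\|=\|Az\|$. Then $r(z)\leq r'\leq r(\alpha(z))$. If
these three numbers are equal, then $\|\alpha(z)\|=r(z)\|z\|$. Along
the orbit of any $g\neq1$, the number $r(\alpha^j(g))$ is thus
eventually equal to a constant $\nu(g)$, and
$\|\alpha^j(g)\|=c\,\nu(g)^j$ for large $j$, with $c>0$.

The map $g\mapsto g^p$ commutes with $\alpha$, and its differential at
$1$ is zero. So $\|\alpha^j(g^p)\|=o(\nu(g)^j)$. Hence either $g^p=1$
or $\nu(g^p)<\nu(g)$, and $\nu$ takes at most $s$ values. \done

\begin{remark}
Problem 6.8 of \cite{G4} asks whether every Lie algebra with a
contractive automorphism, in characteristic $p$, comes from an
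analytic, or at least $C^k$, Lie group with a contractive
automorphism. The answer is negative for all $k\geq p+1$. Take the Lie
algebra with basis $v_0,\dots,v_{p+1}$ whose non-zero brackets are
$[v_0,v_i]=v_{i+1}$ for $1\leq i\leq p$. For $0<|t|<1$, take the
automorphism $v_0\mapsto tv_0$ and $v_i\mapsto t^iv_i$ for $i\geq1$.
By Theorem \ref{main}, a group realizing this pair would be algebraic.
Its Lie algebra would then be restricted, so the derivation
$(\operatorname{ad}v_0)^p$ would be inner. But this derivation takes
$v_1$ to $v_{p+1}$, while inner derivations take $v_1$ into $Kv_2$.
\end{remark}

\end{document}
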